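\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{nota}[teo]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{Dynamics of the Lyness' difference equation\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all the positive solutions of the recurrence
$x_{n+k}=(a+x_{n+1}+\cdots+x_{n+k-1})/x_n$, for every order $k\ge2$ and every
$a>0$. A real analytic change of variables, defined on the whole positive
orthant, turns the associated map into a product of $\lfloor k/2\rfloor$ planar
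rotations whose angles depend only on the amplitudes, together with a
reflection when $k$ is odd. Hence every positive solution is quasi-periodic. We
express the angles through an equilibrium measure and prove that they are
functionally independent, except in the two globally periodic cases $a=1$,
$k=2,3$. In all other cases periodic solutions are dense, every large integer is
a minimal period, almost every orbit fills one or two tori of dimension
$\lfloor k/2\rfloor$, and the maximal number of independent first integrals is
$\lceil k/2\rceil$. Finally we show that the natural extension of Zeeman's
monotonicity conjecture is false for $k\ge6$ and $a<1$.
\end{abstract}

\noindent{\sl Mathematics Subject Classification:} 39A20, 39A23, 39A36, 37J70.

\noindent{\sl Keywords:} Lyness' equation, invariant torus, normal form,
rotation vector, periodic orbit, first integral, equilibrium measure.

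\tableofcontents

\section{Introduction and main results}

\subsection{The $k$-th order Lyness' difference equation}

The positive solutions of
\begin{equation}\label{rec}
x_{n+k}=\frac{a+x_{n+1}+\cdots+x_{n+k-1}}{x_n},\qquad a>0,
\end{equation}
are well understood in orders two and three. For $k=2$, Zeeman \cite{Z} showed
that the dynamics consists of rotations of invariant circles. His conjecture
that the rotation number is monotone for $a\ne1$ was proved by Beukers and
Cushman \cite{BC}, and the periods were studied in \cite{BR04}. For $k=3$, Cima,
Gasull and Ma\~nosa \cite{CGM07} reduced the dynamics to circle rotations and
drew consequences for the periods. Both cases have $k-1$ first integrals, so the
motion is one-dimensional. When $a=1$, all their solutions repeat after $5$ and
$8$ steps, respectively.

For $k\ge4$ the known results are mostly algebraic. Gao, Kato and Ito \cite{GKI}
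found a third first integral and conjectured that there are up to
$\lceil k/2\rceil$ independent ones. Tran, van der Kamp and Quispel \cite{TKQ}
constructed integrals in every order by the staircase method. The equation is
also a reduction of the Hirota--Miwa equation \cite{GRT,GRW}. On the dynamical
side, Bastien and Rogalski \cite{BR09} studied the first three invariants and
formulated conjectures for general order. In \cite{CGM08} a Lie symmetry is
given for every $k$, and the regular components of the invariant sets are shown
to be tori for $k=4,5$. Which components are regular, how many there are and how
the map acts on them is left open there. The recent account \cite{Y} establishes
integrability of the Lyness map, in its sense, for $k=2,3$. To our knowledge the
behaviour of the solutions has not been determined for any $k\ge4$.

Here we determine it for all $k$. Throughout the paper
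$$
g=\lfloor k/2\rfloor,\qquad m=\lceil k/2\rceil,\qquad O^+=(0,\infty)^k,
$$
and we call $(k,a)=(2,1)$ and $(k,a)=(3,1)$ the \emph{exceptional} pairs.

\begin{teo}\label{main}
Let $k\ge2$ and $a>0$.
\begin{itemize}
\item[(i)] Every positive solution of (\ref{rec}) is quasi-periodic. More
precisely, there is a real analytic function $X$ on $\C^g\times\R^{k-2g}$ such
that each positive solution has the form
$$
x_{n+1}=X\big(e^{2\pi i n\rho_0}w_0,\ldots,e^{2\pi i n\rho_{g-1}}w_{g-1},(-1)^nw_g\big)
$$
for some constants $w_j$ and $\rho_j$. The last argument is absent if $k$ is
even.
\end{itemize}
If $(k,a)$ is not exceptional, the following also hold.
\begin{itemize}
\item[(ii)] The initial conditions of periodic solutions are dense in $O^+$.
There is $N_0(k,a)$ such that each integer $N\ge N_0(k,a)$ is the minimal period
of a $g$-dimensional torus of initial conditions.
\item[(iii)] For almost every initial condition the solution is not periodic,
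and its closure is a compact interval if $k$ is even, and a union of two compact
intervals if $k$ is odd.
\item[(iv)] There are $m$ functionally independent rational first integrals, and
every continuous first integral on $O^+$ is a function of them. So the number
$\lceil k/2\rceil$ proposed in \cite{GKI} is the exact maximum.
\end{itemize}
\end{teo}

Section \ref{dds} states our results on the map associated with (\ref{rec}) and
deduces Theorem \ref{main} from them. They are proved in Sections
\ref{secinv}--\ref{secper}. Two algebraic lemmas are proved in the appendices.

\subsection{Study from a dynamical systems viewpoint}\label{dds}

The recurrence is generated by the diffeomorphism
$$
F(\bx)=\Big(x_2,\ldots,x_k,\frac{a+x_2+\cdots+x_k}{x_1}\Big),\qquad
\bx=(x_1,\ldots,x_k)\in O^+ .
$$
Put $S=a+x_1+\cdots+x_k$, and let $V=S\prod_{l=1}^k(1+1/x_l)$ be the classical
first integral. With an auxiliary variable $z$, define
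$$
L(x)=\begin{pmatrix}(1+x)z/x&-(1+x)\\ 1/x&z\end{pmatrix},\qquad
K(S)=\begin{pmatrix}0&S\\-1&z\end{pmatrix},
$$
$$
M(\bx)=K(S)\,L(x_k)\cdots L(x_1).
$$
We shall see that
\begin{equation}\label{pz}
p(z):=\tr M=z^{k+1}+p_1z^{k-1}+\cdots+p_mz^{k+1-2m},\qquad p_1=V+k-a,
\end{equation}
and that the components of $P=(V,p_2,\ldots,p_m)$ are first integrals of $F$. To
each value of $P$ we attach the function $\Delta$ and the set $E$ given by
$$
d(z)=2\sqrt V\,(1+z^2)^{k/2},\qquad \Delta=p/d,\qquad
E=\{z\in\R:|\Delta(z)|\le1\}.
$$

For $0\le j\le k-1$ write $j^*=k-1-j$, and consider the real vector space
$$
\EE=\{(w_0,\ldots,w_{k-1})\in\C^k:\ w_{j^*}=\overline{w_j}\ \text{ for all }j\}
\cong\C^g\times\R^{k-2g}.
$$
If $k$ is odd then $g^*=g$, so $w_g$ is real. Our central result is a global
normal form, valid on the singular level sets as well as on the regular ones.

\begin{teo}\label{normal}
Let $k\ge2$ and $a>0$. There are a real analytic diffeomorphism $w:O^+\to\EE$
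and real analytic functions $\rho_0,\ldots,\rho_{k-1}$ on $[0,\infty)^m$ with
the following properties, where $I=(I_0,\ldots,I_{m-1})$ and $I_j=|w_j|^2$.
\begin{itemize}
\item[(i)] For all $j$ we have $\rho_{j^*}=1-\rho_j$ and
\begin{equation}\label{rot}
w_j\circ F=e^{2\pi i\rho_j(I)}\,w_j .
\end{equation}
\item[(ii)] $P$ and $I$ have the same level sets. Each of them is a torus of
dimension $\#\{j<g:w_j\ne0\}$ or, if $k$ is odd and $w_g\ne0$, a pair of such
tori exchanged by $F$.
\item[(iii)] $E$ is a union of $k+1$ intervals $E_0,\ldots,E_k$, numbered from
right to left, which may touch. If $s_l$ is the mass of $E_l$ for the
equilibrium measure of $E$, then
\begin{equation}\label{freq}
\rho_j=\frac{j+s_0+\cdots+s_j}{k}.
\end{equation}
In particular $j/k<\rho_j<(2j+1)/(2k)$ for $j<g$.
\end{itemize}
\end{teo}

We call $\rho=(\rho_0,\ldots,\rho_{g-1})$ the \emph{rotation vector}. Let
$\JJ=[0,\infty)^g$. If $k$ is even this is the whole domain of $\rho$. If $k$ is
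odd we identify it with the face $I_g=0$, which carries all the orbits of odd
period.

\begin{teo}\label{twist}
(i) If $(k,a)$ is not exceptional, the determinant
$\det(\partial\rho_j/\partial I_l)_{0\le j,l<g}$ does not vanish identically on
$\JJ$.

(ii) If $k\ge6$ and $0<a<1$, then $\rho$ is not injective on the interior of
$\JJ$.
\end{teo}

\begin{corol}\label{periods}
Assume that $(k,a)$ is not exceptional.
\begin{itemize}
\item[(i)] For every large $N$ there is a $g$-dimensional torus of points of
minimal period $N$.
\item[(ii)] The periodic points of $F$ are dense in $O^+$.
\item[(iii)] Almost every forward orbit is dense in its level set of $P$.
\item[(iv)] Every continuous first integral of $F$ is a function of $P$.
\end{itemize}
\end{corol}

For $k=2$, Zeeman's conjecture says that $\rho$ is injective if $a\ne1$. By
Theorem \ref{twist}(ii), this statement does not extend to all orders. We have
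not been able to settle the following.

\smallskip
\noindent{\bf Question.} \textit{For $k\ge4$, is $\rho$ injective on $\JJ$ when
$a$ is large enough?}
\smallskip

Several of our tools are borrowed. The matrix $M$ is a monodromy matrix of the
staircase type used in \cite{TKQ}. It comes from the identity
$x_n(1+x_{n+k})=x_{n+k-1}(1+x_{n-1})$, a reduction of the discrete
Lotka--Volterra equation \cite{HT}, and we claim no novelty for the existence of
the integrals. Linearization by the Abel map is classical in finite-gap theory
\cite{DMN}. So are the use of the critical values of a discriminant as
parameters \cite{MO} and of harmonic measures as frequencies \cite{SY}. Our
coordinates at closed gaps are modelled on the global Birkhoff coordinates for
the KdV and Toda equations \cite{KP,HK}, although we use no symplectic
structure. The work specific to (\ref{rec}) is to find the shape of $\Delta$ on
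the whole orthant, to show that its gap heights are global parameters when $a$
is fixed, and to prove the nondegeneracy.

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from (\ref{rot}), taking for $X$ the first component of
$w^{-1}$. Part (ii) is Corollary \ref{periods}(i)--(ii). By Corollary
\ref{periods}(iii), the closure of almost every solution is the projection on
the first axis of one or two $g$-dimensional tori, which gives (iii). The map
$I$ is a submersion where no $w_j$ vanishes, and by Proposition \ref{heights}
below so is $P$. Together with Corollary \ref{periods}(iv), this gives (iv).
\end{proof}

\section{The invariant sets of $F$}\label{secinv}

\subsection{The first integrals}

We say that a polynomial $f$ has \emph{parity} $n$ if $f(-z)=(-1)^nf(z)$. Let
$(B,U)$ be the second row of $\Pi=L(x_k)\cdots L(x_1)$, so that the first row of
$M$ is $(SB,SU)$. Put $u_l=1+1/x_l$ and $\beta=\sum_l x_l\,u_lu_{l+1}\cdots u_k$.

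\begin{lem}\label{lax}
(i) $M(F(\bx))\,L(x_1)=L(x_1)\,M(\bx)$ and $\det M=V(1+z^2)^k$. Hence $V$ and
$p$ are invariant under $F$.

(ii) The diagonal entries of $M$ have parity $k+1$, the other two have parity
$k$, and
\begin{gather*}
M_{11}=(V-S)z^{k-1}+\cdots,\qquad M_{22}=z^{k+1}+(S+k-a)z^{k-1}+\cdots,\\
U=z^k-(\beta-S-k+a)z^{k-2}+\cdots.
\end{gather*}
In particular (\ref{pz}) holds.

(iii) $V>\max(k^2,a,\beta)$, and $a/V<x_l<V$ for all $l$.
\end{lem}

\begin{proof}
(i) Let $x=x_1$ and let $y$ be the last component of $F(\bx)$. Then
$S(\bx)=x(1+y)$ and $S(F(\bx))=y(1+x)$. Multiplying out,
$$
L(x)\,K\big(x(1+y)\big)=\begin{pmatrix}1+x&(1+x)yz\\-z&1+y+z^2\end{pmatrix}
=K\big(y(1+x)\big)\,L(y),
$$
which gives the first identity. The second follows from
$\det L(x_l)=u_l(1+z^2)$.

(ii) Changing $z$ into $-z$ in $L$ or $K$ is the same as conjugating by
${\rm diag}(1,-1)$ and changing the sign. This gives the parities. Next,
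$L(x_l)$ is $z\,{\rm diag}(u_l,1)$ plus a matrix with off-diagonal entries
$-x_lu_l$ and $u_l-1$. Expanding the product and summing the telescoping sums,
we get
\begin{gather*}
\Pi_{21}=(u_1\cdots u_k-1)z^{k-1}+\cdots,\qquad \Pi_{12}=-\beta z^{k-1}+\cdots,\\
\Pi_{22}=z^k-\Big(\beta-\sum_l(1+x_l)\Big)z^{k-2}+\cdots.
\end{gather*}
Now use $M_{11}=S\Pi_{21}$, $M_{22}=z\Pi_{22}-\Pi_{12}$ and
$\sum(1+x_l)=S+k-a$.

(iii) We have $V>(\sum x_l)(\sum1/x_l)\ge k^2$. The other bounds are immediate.
\end{proof}

An \emph{$n$-pair} is a pair of real polynomials $(B,U)$ with these properties:
$U$ is monic of degree and parity $n$, with real simple zeros
$\mu_0>\cdots>\mu_{n-1}$; $B$ has parity $n-1$ and degree less than $n$; and
$(-1)^jB(\mu_j)>0$ for all $j$. The next lemma is proved in Appendix
\ref{appA} by an algorithm of Schur type.

\begin{lem}\label{pairs}
The map $(x_1,\ldots,x_n)\mapsto(B,U)=(0,1)L(x_n)\cdots L(x_1)$ is a bijection
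from $(0,\infty)^n$ onto the set of $n$-pairs. Its inverse is rational, without
poles on that set, and $x_1B(\pm i)\pm iU(\pm i)=0$.
\end{lem}

From now on $\mu_0>\cdots>\mu_{k-1}$ are the zeros of $U$. They are analytic
functions of $\bx$, and $\mu_{j^*}=-\mu_j$. We set
\begin{equation}\label{HR}
H=M_{22}-M_{11},\qquad R=p^2-d^2=H^2+4SU\,M_{21}.
\end{equation}

\subsection{Bands and gaps}

\begin{propo}\label{shape}
For every $\bx\in O^+$, the function $\Delta$ has exactly $k+2$ critical points
$-\nu_*<\nu_{k-1}<\cdots<\nu_0<\nu_*$. They are nondegenerate, and
$$
0<\Delta(\nu_*)<1,\qquad (-1)^j\Delta(\nu_j)\ge1 .
$$
The set $E$ consists of $k+1$ intervals $E_0,\ldots,E_k$ (the \emph{bands}),
whose endpoints are the $2k+2$ zeros of $R$. The closed interval $G_j$ between
$E_j$ and $E_{j+1}$ (the \emph{gap}, possibly a point) contains $\nu_j$ and
$\mu_j$. Moreover $\Delta$ does not vanish on $E_0$ or $E_k$, and it maps each
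of the other bands monotonically onto $[-1,1]$.
\end{propo}

\begin{proof}
At $z=\mu_j$ the matrix $M$ is triangular, so $M_{11}M_{22}=d^2/4$. By Lemma
\ref{pairs}, $M_{11}(\mu_j)$ has sign $(-1)^j$. Hence $(-1)^j\Delta(\mu_j)\ge1$.
It follows that $p$ has zeros $z_j\in(\mu_j,\mu_{j-1})$, $1\le j\le k-1$, which
we can choose with $z_{k-j}=-z_j$. By (\ref{pz}),
\begin{equation}\label{factor}
p=(z^2+c)\prod_{j=1}^{k-1}(z-z_j),\qquad c=V+k-a+b,\qquad b=\sum_{z_j>0}z_j^2 .
\end{equation}
Since $c>k$, there are no other real zeros.

Put $z_0=\sqrt V$ and $z_k=-\sqrt V$. By Lemma \ref{lax},
$\mu_0^2\le\sum_{j<g}\mu_j^2<\beta<V$, so $z_0>\mu_0$. From (\ref{factor}),
$$
\Delta(z_0)=\Big(1+\frac{k-a+b}{2V}\Big)\Big(1+\frac1V\Big)^{-k/2}
\prod_{z_j>0}\Big(1-\frac{z_j^2}{V}\Big).
$$
The first factor is less than $(1+k/(2V))\,e^{b/(2V)}$, the second is at most
$(1+k/(2V))^{-1}$, and the third is at most $e^{-b/V}$. Thus $0<\Delta(z_0)<1$.

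For $0\le j\le k-1$, the function $(-1)^j\Delta$ is therefore less than $1$ at
both ends of $(z_{j+1},z_j)$ and at least $1$ at $\mu_j$. So it has a maximum
$\nu_j$ in this interval, with value at least $1$. As $\Delta\to+\infty$ when
$z\to+\infty$, it also has a minimum $\nu_*>\nu_0$ with value in $(0,1)$, and
$-\nu_*$ is critical by parity. All the critical points are zeros of
\begin{equation}\label{crit}
(1+z^2)p'-kzp=z^{k+2}-(V-a-1)z^k+\cdots,
\end{equation}
so there are no others and they are nondegenerate. The remaining statements
follow from this description of the graph of $\Delta$.
\end{proof}

Define
$$
I_j=\Delta(\nu_j)^2-1\ge0,\qquad I=(I_0,\ldots,I_{m-1}).
$$
Then $I_{j^*}=I_j$, and $I_j=0$ exactly when $G_j$ is a point. Near each point
of $P(O^+)\subset\R^m$, the numbers $\nu_j$ and $I_j$ are analytic functions of
$P$. It will turn out that $I_j=|w_j|^2$, as in Theorem \ref{normal}.

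\begin{propo}\label{heights}
(i) The map $P\mapsto I$ is a local diffeomorphism at each point of $P(O^+)$.

(ii) The map $\bx\mapsto I$ is proper on $O^+$.
\end{propo}

\begin{proof}
(i) Let $\delta P$ be a tangent vector with $\delta I=0$. Since
$\Delta'(\nu_j)=0$, the polynomial
$$
q=d\cdot\delta\Delta=\delta p-\frac{\delta V}{2V}\,p
$$
vanishes at the $k$ points $\nu_j$. As $a$ is fixed,
$\delta p=\delta V z^{k-1}+\cdots$. If $\delta V=0$ then $\deg q<k$, so $q=0$
and $\delta P=0$. Suppose that $\delta V\ne0$. By parity,
$$
-\frac{2V}{\delta V}\,q=z^{k+1}+(p_1-2V)z^{k-1}+\cdots=z\prod_j(z-\nu_j),
$$
whence $\sum_{j<g}\nu_j^2=V-k+a$. On the other hand (\ref{crit}) gives
$\nu_*^2+\sum_{j<g}\nu_j^2=V-a-1$. So $\nu_*^2=k-1-2a$, and
$$
V<k+\sum_{j<g}\nu_j^2<k+g(k-1)\le k^2 .
$$
This contradicts Lemma \ref{lax}(iii).

(ii) On $[z_k,z_0]\supset[-1,1]$ we have $|\Delta|\le\max_j\sqrt{1+I_j}$. By
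Chebyshev's theorem, a monic polynomial of degree $k-1$ has modulus at least
$2^{2-k}$ somewhere in $[-1,1]$. So (\ref{factor}) gives
$$
\max_j\sqrt{1+I_j}\ge 2^{1-3k/2}\,\frac{V-a}{\sqrt V}.
$$
Thus a bound on $I$ gives a bound on $V$, and Lemma \ref{lax}(iii) applies.
\end{proof}

\section{Dynamics of $F$. Proof of Theorem \ref{normal}}\label{secdyn}

\subsection{Construction of the coordinates}

On a neighbourhood of $G_j$, the function $\Delta^2$ has a single critical
point, the nondegenerate maximum $\nu_j$. Hence
$$
\xi_j(z)={\rm sign}(z-\nu_j)\sqrt{\Delta(\nu_j)^2-\Delta(z)^2}
$$
is analytic there, jointly in $z$ and $P$, and $\xi_j'>0$. It maps $G_j$ onto
$[-\sqrt{I_j},\sqrt{I_j}]$, and $\xi_{j^*}(-z)=-\xi_j(z)$. Define analytic
functions on $O^+$ by
$$
\zeta_j=(-1)^j\frac{H(\mu_j)}{d(\mu_j)}+i\,\xi_j(\mu_j).
$$
By (\ref{HR}), $H(\mu_j)^2=R(\mu_j)$, so $|\zeta_j|^2=I_j$. By parity,
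$\zeta_{j^*}=\overline{\zeta_j}$. We now correct the arguments of the $\zeta_j$.

For a real polynomial $f$ of degree less than $k$, put
$$
f^{[l]}(t)=\frac{(-1)^lf(z)}{d(z)\,\xi_l'(z)}\bigg|_{z=\xi_l^{-1}(t)},\qquad
\langle f\rangle_l=\frac1{2\pi}\int_0^{2\pi}f^{[l]}\big(\sqrt{I_l}\sin\varphi\big)\,d\varphi .
$$
The integral is an even analytic function of $\sqrt{I_l}$, so it is analytic in
$P$, also where $I_l=0$. If $\langle f\rangle_l=0$ then $f$ has a zero in $G_l$.
So the $k$ functionals $\langle\cdot\rangle_l$ are linearly independent. Let
$f_0,\ldots,f_{k-1}$ be the dual basis: $\langle f_j\rangle_l=\delta_{jl}$. It
depends analytically on $P$. By uniqueness, $f_{j^*}(z)=(-1)^{k-1}f_j(-z)$, and
therefore $f_{j^*}^{[l^*]}(-t)=f_j^{[l]}(t)$.

For $\zeta$ in a neighbourhood of the disc $|\zeta|^2\le I_l$, set
$$
A_{jl}(\zeta)=\frac1{2\pi}\int_0^{2\pi}(\tau-\pi)\,
f_j^{[l]}\big(\im(e^{i\tau}\zeta)\big)\,d\tau .
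$$
This is real analytic in $(\zeta,P)$, and
$A_{j^*l^*}(\bar\zeta)=-A_{jl}(\zeta)$. An integration by parts gives
\begin{equation}\label{dA}
\frac{d}{d\varphi}A_{jl}\big(\sqrt{I_l}\,e^{i\varphi}\big)
=f_j^{[l]}\big(\sqrt{I_l}\sin\varphi\big)-\delta_{jl}.
\end{equation}
The coordinates of Theorem \ref{normal} are
\begin{equation}\label{defw}
w_j=\zeta_j\exp\Big(i\sum_{l=0}^{k-1}A_{jl}(\zeta_l)\Big).
\end{equation}
They are analytic on $O^+$, with $|w_j|^2=I_j$ and $w_{j^*}=\overline{w_j}$.

\begin{propo}\label{diffeo}
The map $w:O^+\to\EE$ is a real analytic diffeomorphism.
\end{propo}

\begin{proof}
It is proper by Proposition \ref{heights}(ii). A proper local diffeomorphism is
a covering, $O^+$ is connected and $\EE\cong\R^k$ is simply connected. So it is
enough to show that $\delta w=0$ implies $\delta\bx=0$, for a tangent vector
$\delta\bx$ at any point.

First, $\delta I=0$, so $\delta P=0$ by Proposition \ref{heights}(i). Let
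$\mathcal Z=\{l:\zeta_l=0\}$. For $l\in\mathcal Z$, (\ref{defw}) gives
$\delta\zeta_l=0$. For $l\notin\mathcal Z$ we can write
$\delta\zeta_l=i\zeta_l\,\delta\varphi_l$ with $\delta\varphi_l$ real. By
(\ref{dA}),
$$
0=\frac{\delta w_j}{iw_j}=\sum_{l\notin\mathcal Z}f_j(\mu_l)\,
\frac{(-1)^l\,\delta\varphi_l}{d(\mu_l)\,\xi_l'(\mu_l)}\qquad(j\notin\mathcal Z).
$$
The matrix $(f_j(\mu_l))_{j,l\notin\mathcal Z}$ is invertible. Indeed, suppose
that a combination $f$ of the $f_j$, $j\notin\mathcal Z$, vanishes at $\mu_l$
for all $l\notin\mathcal Z$. For $l\in\mathcal Z$ we have
$\langle f\rangle_l=0$ and $G_l=\{\mu_l\}$, so $f(\mu_l)=0$ too. Thus $f$ has
$k$ zeros, and $f=0$. We conclude that $\delta\zeta_l=0$ for all $l$.

Taking imaginary parts gives $\delta\mu_l=0$, so $\delta U=0$. Taking real parts
then gives $(\delta H)(\mu_l)=0$. Since $H$ is monic of degree and parity $k+1$,
the polynomial $\delta H$ has degree less than $k$, and so $\delta H=0$. Hence
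$SB=M_{11}=(p-H)/2$ has zero variation. Its leading coefficient is $V-S$, so
$\delta S=0$ and $\delta B=0$. By Lemma \ref{pairs}, $\delta\bx=0$.
\end{proof}

\subsection{Linearization}

Let $y_+$ be the branch of $\sqrt R$ on $\C\setminus E$ with $y_+\sim z^{k+1}$
at infinity. The point $\alpha=\max E$ is a simple zero of $R$. Define
\begin{equation}\label{defrho}
\rho_j=1-\frac1\pi\re\int_\alpha^i\frac{f_j(z)\,dz}{y_+(z)},
\end{equation}
along a path in the upper half plane. This is an analytic function of $P$. In
fact the integral is half the integral along a loop that starts at $i$ and goes
once round $\alpha$, and this loop can be kept fixed and away from the zeros of
$R$ when $P$ varies slightly.

We also need the value of $y_+$ at $\pm i$. The zeros of $R$ form $k+1$ pairs of
opposite real numbers, so $y_+(i)$ is a positive multiple of $i^{k+1}$. By
(\ref{factor}), $p(i)$ is a positive multiple of $i^{k-1}$. As $R(i)=p(i)^2$,
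\begin{equation}\label{sheet}
y_+(\pm i)=-p(\pm i)\ne0 .
\end{equation}

\begin{propo}\label{linear}
Assume that all the $I_l$ are positive. Then $\rho_j$ is the harmonic measure of
$E_0\cup\cdots\cup E_j$ in $\overline\C\setminus E$ seen from $i$, and
$w_j(F(\bx))=e^{2\pi i\rho_j}w_j(\bx)$.
\end{propo}

\begin{proof}
\emph{The curve.} The curve $\Gamma:y^2=R(z)$ is smooth of genus $k$. It has two
points $\infty_\pm$ at infinity, where $y\sim\pm z^{k+1}$. The differentials
$\omega_j=f_j\,dz/y$ are holomorphic on it. We parametrize the real oval
$\Gamma_l$ that lies over $G_l$ by
$$
(-1)^l\,y/d(z)+i\,\xi_l(z)=\sqrt{I_l}\,e^{i\varphi}.
$$
On this oval $\omega_j=f_j^{[l]}(\sqrt{I_l}\sin\varphi)\,d\varphi$, so
$\oint_{\Gamma_l}\omega_j=2\pi\delta_{jl}$. The homology of $\Gamma$ is
generated by the ovals and the cycles lying over the bands. On the latter,
$\omega_j$ is purely imaginary. Hence the real part of every period of
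$\omega_j$ belongs to $2\pi\Z$.

\emph{Harmonic measure.} The function
$v_j(z)=\pi^{-1}\re\int_\alpha^z f_j\,dz/y_+$ is single valued, bounded and
harmonic on $\overline\C\setminus E$. It extends continuously to $E$, is
constant on each band and vanishes on $E_0$. On $G_l$ the sign of $y_+$ is
$(-1)^{l+1}$. So crossing $G_l$ from right to left corresponds to $\varphi$
increasing from $\pi/2$ to $3\pi/2$, and $v_j$ changes by $\delta_{jl}$.
Therefore $1-v_j$ is the harmonic measure of $E_0\cup\cdots\cup E_j$. This
proves the first claim, and shows that $v_j(\pm i)=1-\rho_j$.

\emph{The motion.} The point $q_l=(\mu_l,H(\mu_l))\in\Gamma_l$ corresponds to
$\zeta_l$ in the above parametrization. Let a tilde denote the objects attached
to $F(\bx)$, which has the same curve. By (\ref{dA}) and (\ref{defw}),
\begin{equation}\label{incr}
\arg\tilde w_j-\arg w_j\equiv\sum_l\int_{q_l}^{\tilde q_l}\omega_j\pmod{2\pi},
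\end{equation}
where the integrals are taken along the ovals.

The matrix $M$ has the eigenvalue $(p+y)/2$, with eigenvector $(1,\chi)^T$ where
$$
\chi=\frac{H+y}{2SU}.
$$
The poles of $\chi$ are simple, and they are $\infty_+$ and the points $q_l$.
(If $H(\mu_l)=0$, then $y$ is a local parameter at $q_l$, the numerator has a
simple zero and the denominator a double one.) Moreover $\chi\sim z/S$ at
$\infty_+$, and $\chi(\infty_-)=0$ by (\ref{HR}). By Lemma \ref{lax}(i),
$L(x_1)(1,\chi)^T=\psi\,(1,\tilde\chi)^T$, where
$$
\psi=(1+x_1)(z/x_1-\chi),\qquad \psi\tilde\chi=1/x_1+z\chi .
$$
As $S\ne x_1$, the function $\psi$ has exactly $k+2$ poles, all simple: the
$q_l$ and $\infty_\pm$.

Let us find its zeros. The two formulas show that $\tilde\chi$ is finite at
$q_l$, so $\tilde q_l\ne q_l$. Thus $\chi$ is finite at $\tilde q_l$, while
$\tilde\chi$ has a pole there, and so $\psi(\tilde q_l)=0$. At the points
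$o_\pm=(\pm i,-p(\pm i))$ we have $\chi=-B/U=z/x_1$ by Lemma \ref{pairs}, and so
$\psi(o_\pm)=0$. We have found $k+2$ zeros. Hence the divisor of $\psi$ is
$$
\sum_l\tilde q_l+o_++o_--\sum_lq_l-\infty_+-\infty_- .
$$
The integrals of $\omega_j$ from the branch point $\alpha$ to $\infty_+$ and to
$\infty_-$ are opposite. So Abel's theorem gives, modulo periods,
$$
\sum_l\int_{q_l}^{\tilde q_l}\omega_j\equiv
-\int_\alpha^{o_+}\omega_j-\int_\alpha^{o_-}\omega_j .
$$
By (\ref{sheet}), both $o_\pm$ lie on the sheet $y=y_+$. Taking real parts, we
see that (\ref{incr}) is congruent to $-\pi v_j(i)-\pi v_j(-i)=2\pi\rho_j-2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
By Proposition \ref{diffeo}, the set where all the $I_l$ are positive is dense.
On it we have (\ref{rot}), and $\rho_{j^*}=1-\rho_j$ follows from the symmetry
$z\mapsto-\bar z$. Both identities extend to $O^+$ by continuity. In particular
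$w_g\circ F=-w_g$ if $k$ is odd.

By definition $I$ is a function of $P$. Conversely, $P$ is locally constant on
each level set of $I$, by Proposition \ref{heights}(i). Such a level set is
connected, or else it has two components which $F$ exchanges. So $P$ is a
function of $I$. This function is continuous, as one sees by restricting
$P\circ w^{-1}$ to the points with $w_j\ge0$, and hence analytic by Proposition
\ref{heights}(i). Thus the $\rho_j$ are analytic functions of $I$. This proves
(i) and (ii).

We now prove (\ref{freq}). The equilibrium measure has no atoms and depends
continuously on the endpoints of the bands, so we may assume that all the $I_l$
are positive. We have $(p+y_+)(p-y_+)=4V(1+z^2)^k$. By (\ref{sheet}), $p+y_+$
has zeros of order $k$ at $\pm i$ and no other zeros. On $E$ its modulus is $d$.
If $\mathsf G$ is the Green function of $\overline\C\setminus E$, it follows
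that
$$
\log\frac{|p+y_+|}{|d|}=\mathsf G(z,\infty)
-\frac k2\big(\mathsf G(z,i)+\mathsf G(z,-i)\big).
$$
Let $h_l$ be the harmonic measure of $E_l$ seen from $\pm i$, and recall that
the equilibrium measure is the harmonic measure seen from $\infty$ \cite{R}.
Computing the flux of both sides through a small loop round $E_l$, we find that
$s_l-kh_l$ is the winding number of $\Delta+y_+/d$ along the loop. On the two
sides of $E_l$ this function equals $\Delta\pm i\sqrt{1-\Delta^2}$. By
Proposition \ref{shape}, the winding number is $0$ for $l=0,k$ and $\pm1$ for
the other $k-1$ bands. Since $\sum_l(s_l-kh_l)=1-k$, all the signs are negative.
So $kh_0=s_0$ and $kh_l=1+s_l$ for $1\le l\le k-1$. Adding these gives
(\ref{freq}). Finally $s_{k-l}=s_l>0$, so $0<s_0+\cdots+s_j<1/2$ for $j<g$.
\end{proof}

\begin{nota}\rm
The matrices $L(x_l)$ have rank one at $z=i$, and this gives
$$
p(i)=i^{k-1}\,\frac{(S+x_1x_k)\prod_{l<k}(1+x_l+x_{l+1})}{x_1\cdots x_k},
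$$
which is $i^{k-1}$ times the integral $V_2$ of \cite{CGM08}. For odd $k$ one has
$M|_{z=0}=(-1)^g\,{\rm diag}(V/W,W)$, where
$W=(1+x_1)(1+x_3)\cdots(1+x_k)/(x_2x_4\cdots x_{k-1})$ is the first integral of
$F^2$ found there. So $\{w_g=0\}=\{W^2=V\}$ is the hypersurface $\mathcal G$ of
\cite{CGM07,CGM08}. For $k=4,5$ the level sets of $P$ are the invariant sets
whose topology is left open in \cite{CGM08}.
\end{nota}

\section{Properties of the rotation vector. Proof of Theorem \ref{twist}}\label{secrot}

We compute $\rho$ on a $g$-parameter family of tori that go to infinity. The
family is defined by prescribing $p$, by means of the following lemma, proved in
Appendix \ref{appB}.

\begin{lem}\label{realize}
Let $V>0$ and let $p$ be a real polynomial of the form (\ref{pz}). Suppose that
there are real numbers $\mu_0>\cdots>\mu_{k-1}$ with
$$
\mu_{j^*}=-\mu_j,\qquad(-1)^j\Delta(\mu_j)\ge1,\qquad\sum_{j<g}\mu_j^2<V-k+a .
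$$
Then $(V,p_2,\ldots,p_m)\in P(O^+)$.
\end{lem}

Let $r=k+1-2g$, which is $1$ for even $k$ and $2$ for odd $k$. Let $\mathcal D$
be the set of $\lambda=(\lambda_1,\ldots,\lambda_{g-1})$ with
$\lambda_1>\cdots>\lambda_{g-1}>0$; it is a single point if $g=1$. Put
$\lambda_g=0$ and $\Lambda=\sum\lambda_j$, and consider
\begin{equation}\label{family}
p=z^{k+1}+(V+k-a)\,Q(z)+2(-1)^g(r-1)\sqrt V,\qquad
Q=z^r\prod_{j=1}^{g-1}(z^2-\lambda_j).
\end{equation}

It is convenient to change coordinates in the space of rotation vectors. Put
$r_j=2$ for $1\le j<g$ and $r_g=r$. By symmetry of $E$,
$2s_0+\sum_{j=1}^gr_js_j=1$. Define
$$
\ell_j=3s_0-s_j-1\qquad(1\le j\le g).
$$
Then $\sum r_j\ell_j=(3k-1)s_0-k$. So, by (\ref{freq}),
$\ell=(\ell_1,\ldots,\ell_g)$ is an invertible affine function of $\rho$. The
value $\ell=0$ corresponds to
\begin{equation}\label{limit}
s_0=\kappa:=\frac{k}{3k-1},\qquad s_1=\cdots=s_g=\frac\kappa k,\qquad
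\rho_j=\frac{3j+1}{3k-1}.
\end{equation}

\begin{propo}\label{asym}
Let $\lambda$ vary in a compact subset of $\mathcal D$. For large $V$, the
polynomial (\ref{family}) corresponds to a point $I(V,\lambda)$ in the interior
of $\JJ$, and $(V,\lambda)\mapsto I$ is continuous and injective. With
$T=\log V$ we have, uniformly in $\lambda$ and for $1\le j\le g$,
\begin{equation}\label{system}
\begin{split}
T\ell_j={}&s_0\log(a+\Lambda)-ks_j\log(1+\lambda_j)\\
&-\sum_{1\le l\le g,\ l\ne j}r_l(\ell_j-\ell_l)\log|\lambda_j-\lambda_l|+O(V^{-1/4}).
\end{split}
\end{equation}
\end{propo}

\begin{proof}
Choose $\mu_0>\sqrt{\lambda_1}>\mu_1>\cdots>\sqrt{\lambda_{g-1}}>\mu_{g-1}>0$,
depending continuously on $\lambda$, and complete the list by
$\mu_{j^*}=-\mu_j$. For $j<g$, the number $(-1)^j\Delta(\mu_j)$ tends to
$+\infty$ with $V$. If $k$ is odd then $\mu_g=0$ and $(-1)^g\Delta(0)=1$. So
Lemma \ref{realize} applies. Moreover $I_j>0$ for $j<g$, and $I_g=0$ if $k$ is
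odd, because $\nu_g=0$. Injectivity follows from Theorem \ref{normal}(ii).

Let us locate the bands. Put $\varepsilon=V^{-1/2}$. For bounded $t$, the
following expansions come directly from (\ref{family}).
\begin{itemize}
\item At $z=\sqrt V+t$ we have $2V(\Delta-1)=t^2-a-\Lambda+O(\varepsilon)$. So
$E_0$ lies within $O(1)$ of $\sqrt V$, and
$$|E_0|/4=\tfrac12\sqrt{a+\Lambda}\,(1+O(\varepsilon)).$$
\item At $z=\sqrt{\lambda_j}+\varepsilon t$, with $1\le j<g$, the function
$\Delta$ is affine in $t$ up to $O(\varepsilon)$, with slope
$Q'(\sqrt{\lambda_j})/(2(1+\lambda_j)^{k/2})$. So $E_j$ lies within
$O(\varepsilon)$ of $\sqrt{\lambda_j}$, and
$$|E_j|/4=\varepsilon\,(1+\lambda_j)^{k/2}\,|Q'(\sqrt{\lambda_j})|^{-1}(1+O(\varepsilon)).$$
\item At $z=\varepsilon^{1/r}t$ we have
$(-1)^g\Delta=r-1-\frac12\lambda_1\cdots\lambda_{g-1}t^r+O(\varepsilon)$. So the
$r$ central bands form a single symmetric interval $E^c$, of mass $rs_g$, with
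$$(|E^c|/4)^r=\varepsilon\,(\lambda_1\cdots\lambda_{g-1})^{-1}(1+O(\varepsilon)).$$
\end{itemize}
The remaining bands are the mirror images of $E_0,\ldots,E_{g-1}$.

The logarithmic potential of the equilibrium measure of $E$ has a constant value
$\gamma$ on $E$. Let $E'$ be one of the above intervals, and integrate this
identity against the equilibrium measure of $E'$. The potential of the latter
measure is $\log(|E'|/4)$ on $E'$. On any other interval it is the logarithm of
the distance between the two centres, up to $O(V^{-1/4})$. By Fubini's theorem
we get one equation for each $E'$. Up to errors $O(V^{-1/4})$, the choice
$E'=E_0$ gives
$$
\gamma=s_0\log\frac{|E_0|}4+s_0\log(2\sqrt V)+(1-2s_0)\frac T2
=\frac{s_0}2\log(a+\Lambda)+(1-s_0)\frac T2 .
$$
The choice $E'=E_j$, with $1\le j<g$, gives
$$
\gamma=s_0T+s_j\log\frac{|E_j|}4+s_j\log(2\sqrt{\lambda_j})
+\frac12\sum_{l\ne j}r_ls_l\log|\lambda_j-\lambda_l| ,
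$$
and $E'=E^c$ gives $\gamma=s_0T+rs_g\log(|E^c|/4)+\sum_{l\ne g}s_l\log\lambda_l$.
Here and below $l$ runs over $1,\ldots,g$. Insert the lengths, and use
$$
|Q'(\sqrt{\lambda_j})|=2\sqrt{\lambda_j}\,\prod_{l\ne j}|\lambda_j-\lambda_l|^{r_l/2}
\qquad(j<g).
$$
Both of the last two equations become, for $1\le j\le g$,
$$
2\gamma=(2s_0-s_j)T+ks_j\log(1+\lambda_j)
+\sum_{l\ne j}r_l(s_l-s_j)\log|\lambda_j-\lambda_l| .
$$
Eliminating $\gamma$ and using $s_l-s_j=\ell_j-\ell_l$, we obtain
(\ref{system}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
The right side of (\ref{system}) is bounded, so $\ell=O(1/T)$. Substituting this
back, and using (\ref{limit}), we get
\begin{equation}\label{first}
T\ell_j=\kappa\,\Phi_j(\lambda)+O(1/T),\qquad
\Phi_j(\lambda)=\log\frac{a+\Lambda}{1+\lambda_j}.
\end{equation}
Write $T=T_0/\tau$ with $1\le\tau\le2$. As $T_0\to\infty$, the continuous maps
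$(\tau,\lambda)\mapsto T_0\ell$ converge to $\kappa\tau\Phi(\lambda)$, uniformly
on compact sets. The Jacobian determinant of $\tau\Phi(\lambda)$ is computed by
subtracting the last row from the others. It equals
$$
\frac{\tau^{g-1}D(\lambda)}{(a+\Lambda)\prod_{j=1}^{g-1}(1+\lambda_j)},\qquad
D=(a+\Lambda)\log(a+\Lambda)-\sum_{j=1}^{g-1}(1+\lambda_j)\log(1+\lambda_j).
$$

We use a standard property of the Brouwer degree. Suppose that continuous maps
converge uniformly to a smooth map whose Jacobian is nonzero at a point. Then,
on a small fixed ball about that point, they eventually have degree equal to the
sign of the Jacobian, relative to all values near the image of the point. In
particular their images contain a ball.

(i) By Sard's theorem, it is enough to show that $\rho(\JJ)$ contains a ball.
This holds if $D$ is not identically zero. If $g=1$ then $D=a\log a$, which
vanishes only for the exceptional pairs. If $g\ge2$ then
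$\partial D/\partial\lambda_1=\Phi_1$, which vanishes identically only if $g=2$
and $a=1$.

So let $g=2$ and $a=1$, and write $\lambda=\lambda_1$. Now $k=3+r$ and
$2s_0+2s_1+rs_2=1$. Hence $\ell_1=s_0-3s_1-rs_2$, that is,
$s_0-ks_1=\ell_1+r(\ell_1-\ell_2)$. For $j=1$, equation (\ref{system}) becomes
$$
T\ell_1=\ell_1\log(1+\lambda)+r(\ell_1-\ell_2)\log(1+1/\lambda)+O(V^{-1/4}).
$$
By (\ref{first}), $T\ell_1\to0$ and $T\ell_2\to\kappa\log(1+\lambda)$.
Multiplying the last equation by $T$, we find that $(T_0^2\ell_1,T_0\ell_2)$
converges, uniformly on compact sets, to
$$
(Y_1,Y_2)=\big(-r\kappa\tau^2\log(1+\lambda)\log(1+1/\lambda),\
\kappa\tau\log(1+\lambda)\big).
$$
The quotient $Y_1/Y_2^2=-(r/\kappa)\log(1+1/\lambda)/\log(1+\lambda)$ does not
depend on $\tau$ and has positive derivative in $\lambda$. Also
$\partial Y_2/\partial\tau>0$. So the limit map has nonzero Jacobian, and again
$\rho(\JJ)$ contains a ball.

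(ii) Here $g\ge3$ and $a<1$. As $\lambda\to0$, we have $D\to a\log a<0$. For
fixed $\lambda\in\mathcal D$ and $t\to\infty$, we have
$$D(t\lambda)/t\to\Lambda\log\Lambda-\sum_{j=1}^{g-1}\lambda_j\log\lambda_j>0.$$
Take a convex compact set $\mathcal K\subset\mathcal D$ whose interior contains
points with both signs of $D$. For large $T_0$, the map
$(\tau,\lambda)\mapsto T_0\ell$ has degree $+1$ on one ball in
$(1,2)\times{\rm int}\,\mathcal K$ and degree $-1$ on another. An injective
continuous map of a connected open subset of $\R^g$ into $\R^g$ has the same
local degree at all points. So our map is not injective. Since
$(\tau,\lambda)\mapsto I$ is injective, $\rho$ is not.
\end{proof}

\begin{nota}\rm
The denominator $3k-1$ of the limit (\ref{limit}) is the common period in the
two exceptional cases. It is also the period of the solutions with monotone
initial data of the max-type Lyness equation, see \cite{LN}. For $k=2$, and for
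$k=3$ on $\mathcal G$, equation (\ref{system}) reads
$$
\rho_0=\frac{\log V}{(3k-1)\log V-(k-1)\log a}+O(V^{-1/4}).
$$
For the last row of Table 1 of \cite{CGM07}, where $k=a=3$ and $V\simeq252$, the
main term is $0.1315$. The value found there by numerical integration is
$0.1311$.
\end{nota}

\section{On the set of periods of $F$. Proof of Corollary \ref{periods}}\label{secper}

By (\ref{rot}), a point is periodic if and only if $\rho_j(I)$ is rational for
every $j$ with $w_j\ne0$. Its minimal period is then the least common
denominator of these numbers.

(i) By Theorem \ref{twist}(i), the image under $\rho$ of the interior of $\JJ$
contains a product of $g$ open intervals. Every open interval contains an
irreducible fraction of denominator $N$, for all large $N$
\cite[Section 5]{CGM07}. So for all large $N$ there is an interior point $I$ of
$\JJ$ at which each $\rho_j$, $j<g$, has denominator exactly $N$. The
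corresponding level set is a $g$-dimensional torus of points of minimal period
$N$.

(ii) The determinant in Theorem \ref{twist}(i) is analytic on $[0,\infty)^m$ and
not identically zero. So $\rho$ is a submersion on an open dense subset of
$(0,\infty)^m$ of full measure. Consequently $\bx\mapsto\rho(I(\bx))$ is a
submersion on an open dense subset of $O^+$ of full measure. The preimage of
$\mathbb Q^g$ is therefore dense, and it consists of periodic points.

(iii) For the same reason, at almost every $\bx$ no $w_j$ vanishes and the
numbers $1,\rho_0,\ldots,\rho_{g-1}$ are rationally independent. By Kronecker's
theorem, the forward orbit of $\bx$ under $F^2$ is dense in the torus through
$\bx$. If $k$ is odd, $F$ maps this torus onto the other component of the level
set.

(iv) By (iii), a continuous first integral takes the same value at $\bx$ and at
its image under any rotation of $w_0,\ldots,w_{g-1}$, for almost every $\bx$. If
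$k$ is odd, the same holds for the change of sign of $w_g$. By continuity this
is true for every $\bx$. So the integral is a function of $I$, and hence of $P$.
\qed

\appendix
\section*{Appendices}

\section{Proof of Lemma \ref{pairs}}\label{appA}

We use induction on $n$. The only $0$-pair is $(0,1)$. For $x>0$, the relation
$(B,U)=(\hat B,\hat U)L(x)$ is equivalent to
\begin{equation}\label{schur}
U=z\hat U-(1+x)\hat B,\qquad xB+zU=(1+z^2)\hat U .
\end{equation}

Let $(\hat B,\hat U)$ be an $(n-1)$-pair, and let $\hat\mu_l$ be the zeros of
$\hat U$. The degrees and parities of $B$ and $U$ are as required. By the first
equation, $U(\hat\mu_l)$ has sign $(-1)^{l+1}$. So $U$ has $n$ real simple zeros
$\mu_0>\hat\mu_0>\mu_1>\cdots>\mu_{n-1}$. By the second equation, $B(\mu_j)$ has
the sign of $\hat U(\mu_j)$, which is $(-1)^j$. Thus $(B,U)$ is an $n$-pair.

Conversely, let $(B,U)$ be an $n$-pair. Then $B/U=\sum c_j/(z-\mu_j)$ with all
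$c_j>0$, and this function is odd. Hence
$B(i)/U(i)=-i\sum c_j/(1+\mu_j^2)$. So exactly one number $x$ makes $xB+zU$
divisible by $1+z^2$, namely $x=-iU(i)/B(i)$, and it is positive. Now
(\ref{schur}) determines $\hat U$ and $\hat B$, rationally. The polynomial
$\hat U$ is monic of degree and parity $n-1$, and $\hat B$ has parity $n$ and
degree less than $n-1$. As $\hat U(\mu_j)$ has sign $(-1)^j$, the polynomial
$\hat U$ has a zero $\hat\mu_l$ in each interval $(\mu_{l+1},\mu_l)$. Finally
$\hat B(\hat\mu_l)=-U(\hat\mu_l)/(1+x)$ has sign $(-1)^l$. So $(\hat B,\hat U)$
is an $(n-1)$-pair. \qed

\section{Proof of Lemma \ref{realize}}\label{appB}

Let $U=\prod(z-\mu_j)$. The equation $\eta^2-p(\mu_j)\eta+V(1+\mu_j^2)^k=0$ has
real roots of sign $(-1)^j$. Let $\eta_j$ be the root of smaller modulus, so
that $|\eta_j|\le|p(\mu_j)|/2$ and $\eta_{j^*}=(-1)^{k-1}\eta_j$. Let $C$ be the
polynomial of degree less than $k$ with $C(\mu_j)=\eta_j$. It has parity $k-1$.
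Its coefficient of $z^{k-1}$ is $C_0=\sum\eta_j/U'(\mu_j)$. Since $U'(\mu_j)$
has sign $(-1)^j$, the residue theorem gives
$$
0<C_0\le\frac12\sum_j\frac{p(\mu_j)}{U'(\mu_j)}
=\frac12\Big(p_1+\sum_{j<g}\mu_j^2\Big)<V .
$$
Put $S=V-C_0>0$. Then $(C/S,U)$ is a $k$-pair. By Lemma \ref{pairs}, it is the
second row of $\Pi=L(x_k)\cdots L(x_1)$ for some $\bx\in O^+$.

Consider $\hat M=K(S)\Pi$, whose first row is $(C,SU)$. The formula for the
determinant and the expansions of Lemma \ref{lax} are algebraic identities. So
they hold for $\hat M$, with $a$ and $V$ replaced by $\hat a=S-\sum x_l$ and
$\hat V=S\prod u_l$. The leading coefficient of $\hat M_{11}=C$ gives
$\hat V-S=C_0$, that is, $\hat V=V$. At $z=\mu_j$ the matrix $\hat M$ is
triangular, with determinant $V(1+\mu_j^2)^k$ and first entry $\eta_j$. So its
trace there is $p(\mu_j)$. The difference $\tr\hat M-p$ has degree less than $k$
and has $k$ zeros, so it vanishes. Comparing the coefficients of $z^{k-1}$, we
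get $\hat a=a$. Therefore $\hat M=M(\bx)$ and $P(\bx)=(V,p_2,\ldots,p_m)$. \qed

\end{document}
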